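# A short proof of the theorem on fractional and mixed-mode spectral submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haller, Kaszás, Liu and Axås describe the invariant manifolds attached to any spectral subspace of a nonresonant hyperbolic equilibrium. Their proof quotes four linearization theorems. We give a complete proof that uses neither these theorems nor the stable manifold theorem. The linearizing coordinates come from one explicit integral formula, which covers the smooth, parameter-dependent, finitely smooth and analytic cases. Some details of the printed theorem are false. We correct them and show by examples that the corrections are necessary.

## 1. Introduction

**What was known.** Theorem 1 of [1] gives the existence, expansion, regularity and parameter dependence of fractional and mixed-mode spectral submanifolds. Its proof treats the linear system and then quotes four results:

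- Sternberg's smooth linearization theorem [3];
- Sell's version with parameters [4];
- Sternberg's theorem for finitely smooth contractions [2];
- Poincaré's analytic linearization theorem.

I know of no other proof of the whole theorem. The parametrization method [10], including its recent extension to resonant spectra [11], requires the subspace to be purely stable or purely unstable.

The main difficulty is smooth linearization at a saddle. The shortest proofs I know [5–9] have three stages. They remove the Taylor series of the nonlinearity. They straighten the stable and unstable manifolds, using the $C^\infty$ stable manifold theorem, and reduce to remainders that are flat along these manifolds. Finally, they remove those remainders by a limit of composed flows or by integrating a family of cohomological equations.

**What is new.** We keep the first stage and replace the other two by one differential inequality (Lemma 2) and one formula, (7), written in the original coordinates. No invariant manifold has to be constructed first, and there is no homotopy or fixed-point argument. The formula replaces all four quoted theorems. Beyond calculus, the proof uses only Gronwall's inequality and the smooth dependence of ODE solutions on their data. It also covers all invariant graphs of the linear system, not only the finite-parameter family in [1].

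**Credit.** The ingredients are classical, but I have not found this combination in the literature. The formal step is due to Poincaré and Borel. Conical splitting of a flat function appears in [8, §6.6], and transport equations with flat data for linear vector fields appear in [16]. The linear equation for the inverse conjugacy is used in [12–14]. For sinks, (7) reduces to the known one-sided formula [2, 13, 14], whose failure at saddles is discussed in [15]. Transporting linear invariant graphs by the conjugacy is the idea of [1].

Sections 3 and 4 contain the whole proof. Section 5 justifies the corrections to the printed statement.

## 2. The theorem

Consider
$$\dot x=X(x)=Ax+f(x),\qquad x\in\mathbb R^n,\quad f=O(|x|^2).\tag{1}$$
As in [1], the standing assumptions are that $A$ is diagonalizable over $\mathbb C$ and that its eigenvalues satisfy
$$\alpha_j:=\operatorname{Re}\lambda_j\ne0,\qquad k\cdot\lambda\neq\lambda_j\quad(k\in\mathbb N^n,\ |k|\ge2).$$
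Put $a=\min|\alpha_j|$ and $\sigma=\max|\alpha_j|/a$. We use eigencoordinates $x_j$, which are real or come in conjugate pairs, and the norm $|x|^2=\sum|x_j|^2$. All statements are local near $0$.

Let $E$ be a spectral subspace, that is, a sum of real eigenspaces, and let $F$ be the sum of the others. We write $j\in E$ and $l\in F$ for the corresponding indices.

A *profile* is a continuous map $\Gamma$ from a ball about $0$ in $E$ to $F$, with $\Gamma(0)=0$, such that
$$\Gamma(e^{tA}\xi)=e^{tA}\Gamma(\xi)\tag{2}$$
along orbit segments in the ball. Since $|(e^{tA}\xi)_j|=e^{\alpha_jt}|\xi_j|$, the *fractional profiles*
$$\Gamma_l(\xi)=\sum_{j\in E}c_{lj}\,|\xi_j|^{\lambda_l/\alpha_j},\qquad c_{lj}=0\ \text{ if }\ \alpha_l/\alpha_j<0,\tag{3}$$
are examples. The sum takes one $j$ from each conjugate pair, and the constants are chosen so that $\Gamma$ is real. If $\xi_j$ is real, $c_{lj}$ may depend on its sign. These are the functions $\mathcal V,\mathcal E$ of [1], with the phase corrected.

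With $\min\emptyset=\infty$ and $0\cdot\infty=0$, define
$$\theta_l=\min\{\alpha_l/\alpha_j: j\in E,\ \alpha_l/\alpha_j>0\},\qquad\theta=\min_{l\in F}\theta_l,\qquad\operatorname{ord}k=\sum_{j\in E}k_j+\sum_{l\in F}\theta_lk_l.$$

**Theorem 1.** *Let $f\in C^\infty$. There is a local $C^\infty$ diffeomorphism $H(y)=y+O(|y|^2)$ carrying solutions of $\dot y=Ay$ to solutions of (1). Let $\mathcal W(E)$ be the family of manifolds parametrized by*
$$W_\Gamma(\xi)=H(\xi,\Gamma(\xi)),\qquad\Gamma\text{ a profile}.$$
*Smoothness of a member means smoothness of $W_\Gamma$.*

**(i)** *Every member is locally invariant. The $C^1$ members are exactly the locally invariant $C^1$ manifolds with tangent space $E$ at $0$. For each integer $K\ge2$ there is a unique set of coefficients $H_k$ such that, for every profile,*
$$W_\Gamma(\xi)=(\xi,\Gamma(\xi))+\sum_{|k|\ge2,\ \operatorname{ord}k\le K}H_k\,(\xi,\Gamma(\xi))^k+o(|\xi|^K).\tag{4}$$

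**(ii)** *The dynamics on each member is $\dot\xi=A\xi$. Every $C^1$ member is a graph $x_F=G(x_E)$. On any member that is such a graph, $\dot x_E=Ax_E+f_E(x_E,G(x_E))$.*

**(iii)** *If all ratios $\alpha_l/\alpha_j$ are negative, the $C^\infty$ manifold $W_0$ is the only member. Otherwise there are infinitely many. For a nonzero fractional profile, $W_\Gamma$ is $C^m$ if and only if $m<\min\{\alpha_l/\alpha_j:c_{lj}\neq0\}$. So a typical one is $C^\eta$ with $\eta=\lceil\theta\rceil-1$, and $W_0$ is the only $C^\infty$ member given by (3). If the $\alpha_j$, $j\in E$, have the same sign, $W_0$ is the only $C^\infty$ member of the whole family.*

**(iv)** *Let $X=A(\mu)x+f(x,\mu)$ be $C^R$ in $\mu$, $1\le R\le\infty$, meaning that $D_x^iD_\mu^bX$ is continuous for all $i$ and all $b\le R$. If the standing assumptions hold for all $\mu$ near $\mu_0$, then $H$ can be chosen $C^R$ in $\mu$ in the same sense. If they hold only at $\mu_0$, the same is true for $i+b\le m$, for any finite $m$, on a neighbourhood depending on $m$. The fractional members with fixed constants inherit this smoothness in $\mu$.*

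**(v)** *Let $f$ be only $C^\rho$, $\rho\geq2$. If all $\alpha_j$ have the same sign and $\rho>\sigma$, then $H$ is $C^\rho$, and (i)–(iv) hold for $K\le\rho$, with all orders of differentiability capped at $\rho$.*

**(vi)** *If $f$ is analytic and all $\alpha_j$ have the same sign, the expansion (4) converges to $W_\Gamma$ near $0$ as $K\to\infty$.*

Two conventions apply.

- Formula (3) refers to eigenvalues and eigencoordinates. When $\Gamma\ne0$ in (iv), these are understood to be $C^R$ in $\mu$. This is automatic for simple eigenvalues.
- When $\theta<1$, some members are not tangent to $E$. In (v), the expansion is then asserted for the tangent members, those with $\Gamma=o(|\xi|)$. It is summed over $|k|\le\rho$, and its coefficients are unique as Taylor coefficients of $H$.

## 3. The linearizing coordinates

Define the linear operator
$$L\Phi=D\Phi\,X-A\Phi .$$
If $L\Psi=0$ and $\Psi=x+O(|x|^2)$, then $y=\Psi(x)$ obeys $\dot y=Ay$, and we can take $H=\Psi^{-1}$. So it suffices to solve this linear equation.

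Fix a smooth function $\omega$, supported in the unit ball and equal to $1$ near $0$. Replacing $f$ by $\omega(x/\delta)f(x)$ with $\delta$ small, we may assume that $f$ has compact support and that
$$\sup\|DX-A\|<\varepsilon\le a/6,\tag{5}$$
where $\varepsilon$ is as small as we wish. Let $\varphi^t$ be the flow, now defined for all $t$.

### Step 1. An approximate solution

Let $e_j$ be the eigenvectors. We have $L(\mathrm{id})=f$ and
$$L(x^ke_j)=(k\cdot\lambda-\lambda_j)\,x^ke_j+O(|x|^{|k|+1}).$$
By nonresonance and induction on the degree, there are unique homogeneous polynomial maps $p_d$ of degree $d$ such that
$$P_N=x+p_2+\dots+p_N\quad\text{satisfies}\quad LP_N=o(|x|^N).$$
By uniqueness they are real, and they are the Taylor terms of any solution $\Psi$.

Following Borel, put $P=x+\sum_{d\ge2}\omega(x/\delta_d)\,p_d(x)$. The derivatives of order $i<d$ of the $d$-th term are $O(\delta_d^{\,d-i})$. Choose $\delta_d$ so that they are at most $2^{-d}$. Then $P$ is $C^\infty$ with Taylor series $x+\sum p_d$. Hence
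$$r:=LP$$
is *flat*: all its derivatives vanish at $0$.

### Step 2. Two cones

Write $x=x_-+x_+$ according to the sign of $\alpha_j$, and set
$$q_-=3|x_-|^2-|x_+|^2,\qquad q_+=3|x_+|^2-|x_-|^2,\qquad C_\pm=\{q_\pm\ge\tfrac12|x|^2\}.$$

**Lemma 2.** *Let a curve satisfy $|\dot x-Ax|\le\frac a6|x|$. If $t\ge0$ and $x(t)\in C_-$, or if $t\le0$ and $x(t)\in C_+$, then*
$$|x(t)|\le3e^{-a|t|/6}|x(0)|.\tag{6}$$

*Proof.* We have $Dq_-(x)Ax\le-2a|x|^2$, $\|Dq_-(x)\|\le6|x|$ and $q_-\le3|x|^2$. Therefore
$$\dot q_-\le-a|x|^2\le-\tfrac a3\,q_- .$$
For $t\geq0$ and $x(t)\in C_-$ this gives $\frac12|x(t)|^2\le q_-(x(t))\le3e^{-at/3}|x(0)|^2$. Reverse time for $C_+$. ∎

By (5), the lemma applies to every orbit of $X$.

Take a smooth $\beta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[\frac32,\infty)$. Put
$$\chi=\beta(q_-/|x|^2),\qquad r_-=\chi r,\qquad r_+=(1-\chi)r.$$
Since $q_-+q_+=2|x|^2$, the function $r_\pm$ is supported in $C_\pm$. By homogeneity, $D^i\chi=O(|x|^{-i})$. So $r_\pm$, extended by $0$ at the origin, are smooth and flat.

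### Step 3. The formula

Define
$$\boxed{\ \Psi(x)=P(x)+\int_0^\infty e^{-tA}\,r_-(\varphi^tx)\,dt-\int_{-\infty}^0e^{-tA}\,r_+(\varphi^tx)\,dt.\ }\tag{7}$$

*Smoothness.* Fix $m$ and let $|x|\le1$. A derivative $z$ of $\varphi^t$ of positive order solves a variational equation
$$\dot z=DX(\varphi^tx)\,z+g.\tag{8}$$
Each term of $g$ is bounded by a constant times a nonempty product of derivatives of lower order, counting $\varphi^t$ itself as order zero. By Gronwall's inequality and induction, all derivatives of order at most $m$ grow at most exponentially in $|t|$.

By the chain rule, a derivative of order at most $m$ of either integrand is therefore a finite sum of terms
$$O(e^{M|t|})\cdot(D^ir_\pm)(\varphi^tx),\qquad i\le m,$$
where $M$ depends only on $m$ and $X$. Such a term vanishes unless $\varphi^tx\in C_\pm$, and in that case (6) applies. Since $D^ir_\pm=O(|x|^N)$ for every $N$, the term is
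$$O\big(e^{(M-Na/6)|t|}\,|x|^N\big).\tag{9}$$
Take $N\ge2$ with $Na>6M$. Then we may differentiate $m$ times under the integrals. As $m$ is arbitrary, $\Psi$ is $C^\infty$, and $\Psi=x+O(|x|^2)$.

*The equation.* For any $\Phi$,
$$L\Phi(x)=\tfrac d{ds}\big|_{s=0}\,e^{-sA}\Phi(\varphi^sx).$$
The operation $\Phi\mapsto e^{-sA}\Phi\circ\varphi^s$ turns the two integrals in (7) into $\int_s^\infty$ and $\int_{-\infty}^s$ of the same integrands. Hence
$$L\Psi=r-r_--r_+=0.$$
This constructs $H$ in the $C^\infty$ case.

### Step 4. Parameters

Keep the norm and the cones of $A=A(\mu_0)$. Inequality (5), and hence (6), holds on a small closed ball of parameters. The description of (8) also holds for derivatives in $(x,\mu)$ of order at most $R$ in $\mu$, because $D_\mu^bX=O(|x|)$. The $\mu$-derivatives of $e^{-tA(\mu)}$ grow at most exponentially too.

Each $p_d$ solves a finite linear system whose coefficients are $C^R$ in $\mu$. It is therefore $C^R$ wherever that system is invertible.

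Suppose the standing assumptions hold on the whole ball. Choose $\delta_d$ in Step 1 to control the mixed derivatives of total order less than $d$ as well. Step 3 then applies unchanged to mixed derivatives.

Suppose they hold only at $\mu_0$. Given $m$, choose $N$ as in Step 3. Shrink the ball until the linear systems for $p_2,\dots,p_{N+m}$ are invertible on it, and use
$$P(x,\mu)=P(x)+P_{N+m}(x,\mu)-P_{N+m}(x,\mu_0).$$
The mixed derivatives of $r_\pm$ of order at most $m$ are then $O(|x|^N)$, which is all that (9) needs.

In both cases $H$ has the same mixed derivatives as $\Psi$, by implicit differentiation of $\Psi(H(y,\mu),\mu)=y$.

### Step 5. Finite smoothness and analyticity

Let all $\alpha_j<0$, reversing time if necessary, and let $f\in C^\rho$ with $\rho>\sigma$. Now $\chi=1$, so only the first integral in (7) remains. Take $P=P_\rho$. Then $D_x^iD_\mu^br=O(|x|^{\rho-i})$ for $i\le\rho$.

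Choose $c$ and $\varepsilon$ with
$$c<a-\varepsilon,\qquad\rho c>\sigma a+\varepsilon .$$
By (5), $\langle DX\,z,z\rangle\le-(a-\varepsilon)|z|^2$. So $|\varphi^tx|\le e^{-ct}|x|$ for $t\ge0$. By induction in (8), every derivative of $\varphi^t$ of order at most $\rho$ is $O(e^{-ct})$.

A derivative of $r(\varphi^tx)$ of order at most $\rho$ is a sum of terms, each consisting of $(D_x^iD_\mu^br)(\varphi^tx)$ times $i$ derivatives of $\varphi^t$. Each term is $O(e^{-\rho ct})$. The matrix $e^{-tA(\mu)}$ and its $\mu$-derivatives are $O(e^{(\sigma a+\varepsilon)t})$. So (7) can be differentiated $\rho$ times, at most $R$ of them in $\mu$. Also $\Psi=P+O(|x|^\rho)$, and $L\Psi=0$ as before.

If $f$ is analytic, omit the cutoff and work on a small complex ball on which (5) holds. This ball is forward invariant. With any integer $\rho>\sigma$, the same estimate makes (7) converge uniformly there. So $\Psi$ and $H$ are analytic.

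## 4. The manifolds

We need two facts about profiles.

**Lemma 3.** *Let $\Gamma$ be a profile.*

*(a) $\Gamma_l=O(|\xi|^{\theta_l})$, and $\Gamma_l=0$ if $\theta_l=\infty$.*

*(b) If $\Gamma$ is $C^m$, then $\Gamma=o(|\xi|^m)$.*

*Proof.* (a) Work on a closed ball $|\xi|\le\delta$. For $t=s/\alpha_l$ with $s\ge0$, we have $|e^{tA}\xi|\le e^{s/\theta_l}|\xi|$. While this bound is at most $\delta$, (2) gives
$$|\Gamma_l(\xi)|\le e^{-s}\sup|\Gamma|.$$
Take $e^s=(\delta/|\xi|)^{\theta_l}$, or let $s\to\infty$ if $\theta_l=\infty$.

(b) The Taylor polynomial of $\Gamma$ also satisfies (2). So $\xi^k$ can occur in its $l$-th component only if $k\cdot\lambda=\lambda_l$. Nonresonance excludes $|k|\ge2$. The case $|k|=1$ is excluded because $E$ and $F$ share no eigenvalue, and $k=0$ because $\Gamma(0)=0$. ∎

**Proof of (i).** By (2), $\varphi^tW_\Gamma(\xi)=W_\Gamma(e^{tA}\xi)$ locally, so members are locally invariant. A $C^1$ member is tangent to $E$ by Lemma 3(b). Conversely, $\Psi$ maps a locally invariant $C^1$ manifold tangent to $E$ onto a $C^1$ graph over $E$. That graph is locally invariant under $e^{tA}$, so it is the graph of a profile.

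Put $y=(\xi,\Gamma(\xi))$. By Lemma 3(a),
$$y=O(|\xi|^{\min(1,\theta)}),\qquad y^k=O(|\xi|^{\operatorname{ord}k}).$$
Expand $H(y)$ to a degree at least $K/\min(1,\theta)$ and discard the monomials with $\operatorname{ord}k>K$. This gives (4).

For uniqueness, write the difference of two such sums as $\sum_\nu Q_\nu(\xi)\Gamma(\xi)^\nu$ with polynomials $Q_\nu$. For each $l$ with $\theta_l<\infty$, take $\Gamma_l=c_l|\xi_{j(l)}|^{\lambda_l/\alpha_{j(l)}}$, where $j(l)$ attains $\theta_l$. The monomials $c^\nu$ are linearly independent functions of $c$, so
$$Q_\nu(\xi)\prod_l|\xi_{j(l)}|^{\theta_l\nu_l}=o(|\xi|^K)\quad\text{for each }\nu.$$
On a ray with all $\xi_j\ne0$, the left side is a combination of powers of $|\xi|$ with exponents at most $K$. It therefore vanishes, and $Q_\nu=0$.

**Proof of (ii).** The first claim was just shown. For a $C^1$ member, the $E$-component of $W_\Gamma$ has derivative $I$ at $0$, so the member is a graph. The reduced equation is the $E$-component of (1) on that graph.

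**Proof of (iii).** If all ratios are negative, Lemma 3(a) gives $\Gamma=0$. Otherwise (3) gives infinitely many members.

Since $H$ is a diffeomorphism, $W_\Gamma$ is $C^m$ exactly when $\Gamma$ is. The derivatives of order $i$ of $|\xi_j|^s$ are $O(|\xi_j|^{\operatorname{Re}s-i})$. So a term of (3) is $C^m$ when $m<\alpha_l/\alpha_j$. On the $j$-th coordinate line or plane,
$$|\Gamma_l|=|c_{lj}|\,|\xi_j|^{\alpha_l/\alpha_j}.$$
If $c_{lj}\ne0$ and $m\ge\alpha_l/\alpha_j$, Lemma 3(b) shows that $\Gamma$ is not $C^m$.

Now let the $\alpha_j$, $j\in E$, have the same sign, and let $\Gamma$ be any $C^m$ profile with $m>\sigma$. Run time in the direction that contracts $E$. By (2) and Lemma 3(b),
$$|\Gamma(\xi)|\le e^{\sigma a|t|}|\Gamma(e^{tA}\xi)|=O(e^{(\sigma-m)a|t|})\to0.$$

**Proof of (iv).** Step 4 gives the claim for $H$. The spectral projection onto $E(\mu)$ is $C^R$ because the spectra on $E$ and $F$ are disjoint. The $\mu$-derivatives of $|\xi_j|^{s(\mu)}$ are $|\xi_j|^{s(\mu)}$ times polynomials in $\log|\xi_j|$, and these are continuous when $\operatorname{Re}s>0$. The chain rule gives the claim for $W_\Gamma$.

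**Proof of (v).** Use the $C^\rho$ map $H$ of Step 5 in the arguments above. If $\theta\ge1$, or if the member is tangent to $E$, then $y=O(|\xi|)$. The Taylor expansion of degree $\rho$ then suffices for (4). In (iii), take $m=\rho>\sigma$ for uniqueness.

**Proof of (vi).** By Step 5, the Taylor series of $H$ converges absolutely near $0$. It may therefore be summed at $(\xi,\Gamma(\xi))$ by increasing order. Monomials of infinite order vanish there by Lemma 3(a). ∎

## 5. Why the printed statement must be corrected

Theorem 1 differs from [1, Theorem 1] in the following points.

**(a) The phase.** In [1], all terms of a complex component share the factor
$$\exp\Big(\mathrm i\operatorname{Im}\lambda_l\sum_j\alpha_j^{-1}\log|\xi_j|\Big).$$
If the sum has $d$ terms, this factor rotates at rate $d\operatorname{Im}\lambda_l$, whereas (2) requires the rate $\operatorname{Im}\lambda_l$. So for $d\ge2$ the printed graphs with a nonzero complex component are not invariant. Formula (3) gives each term its own phase. It agrees with [1] when $d=1$ or $\lambda_l$ is real.

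**(b) The full family.** The fractional profiles are not all the profiles. For example, $|\xi_1|^s|\xi_2|^{s'}$ with $s,s'>0$ and $s\alpha_1+s'\alpha_2=\lambda_l$ gives another.

If $E$ has indices with $\alpha_1<0<\alpha_2$, then $J=|\xi_1|^{\alpha_2}|\xi_2|^{-\alpha_1}$ is constant on linear orbits. Hence
$$\Gamma_l=|\xi_1|^{\lambda_l/\alpha_1}e^{-1/J},$$
extended by $0$ where $J=0$, is a nonzero $C^\infty$ profile. In the mixed-mode case, $C^\infty$ uniqueness thus holds within (3) but fails among all local invariant manifolds.

**(c) The expansion variable.** The proof in [1] yields the $F$-component of (4), in which $\xi$ is a parameter. The printed formula is false if $\xi$ is read as the original coordinate $x_E$. Take
$$\dot u=-u+v^2,\qquad\dot v=-\kappa v,\qquad\kappa>1\text{ irrational}.$$
For $\xi>0$ the members are $u=\xi-c^2\xi^{2\kappa}/(2\kappa-1)$, $v=c\xi^\kappa$. Eliminating $\xi$ gives
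$$v=cu^\kappa+\frac{\kappa c^3}{2\kappa-1}u^{3\kappa-1}+o(u^{3\kappa-1}).$$
The exponent $3\kappa-1$ is not in $\mathbb N+\kappa\mathbb N$, the set of printed exponents.

**(d) Integer ratios.** The printed value $\eta=\lfloor\theta\rfloor$ equals ours unless $\theta$ is an integer. With eigenvalues $-1$ on $E$ and $-2\pm\mathrm i$ on $F$, we have $\theta=2$, and the profile $|u|^{2+\mathrm i}$ is not $C^2$.

**(e) Finite smoothness.** The printed clause (v) omits the condition $\rho>\sigma$, although the theorem [2] quoted to prove it requires that condition. For any $\sigma\ge\rho$, put $s=\sigma+\mathrm i$ and consider the nonresonant $C^\rho$ system
$$\dot u=-u,\qquad\dot w=-sw+\frac{|u|^s}{\log(1/|u|)},\qquad w\in\mathbb C.$$
Its invariant graphs over the $u$-axis are
$$w=|u|^s\big(c_\pm+\log\log(1/|u|)\big).$$
Each is $C^m$ exactly when $m<\sigma$. There is no distinguished smoothest member, so (iii) fails. If $\sigma=\rho$, these graphs are $o(|u|^{\rho-1})$ but not $O(|u|^\rho)$, so (i) also fails for $K=\rho$.

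Smoothness in $\mu$ must be capped at $\rho$ as well. For $1<\kappa<\kappa'<2$, consider
$$\dot u=-u,\qquad\dot v=-\kappa v+(\kappa-2)\mu u^2,\qquad\dot w=-\kappa'w+|v|^{\rho+1/2}.$$
The unique $C^\rho$ member over the $u$-axis is $v=\mu u^2$, $w=|\mu u^2|^{\rho+1/2}/(\kappa'-2\rho-1)$. It is not $C^{\rho+1}$ in $\mu$.

## Appendix. The expansion when $\rho\le\sigma$

This appendix is not needed for Theorem 1. Although the printed clause (v) is false for $\rho\le\sigma$, formula (7) still gives its expansion, except at the borderline exhibited in Section 5(e). I make no claim about parameter dependence in this range.

**Proposition 4.** *Let all $\alpha_j$ have the same sign, let $f\in C^\rho$, and let $2\le K\le\rho$. If $K=\rho$, assume that $\alpha_j\ne\rho\alpha_{j'}$ for all $j,j'$. Then a local homeomorphism $H=P_\rho^{-1}+o(|y|^K)$ carries solutions of $\dot y=Ay$ to solutions of (1). Hence each $W_\Gamma$ parametrizes a locally invariant topological manifold, and (4), summed over $|k|\le\rho$, holds whenever $\Gamma=O(|\xi|)$.*

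*Proof.* Assume that all $\alpha_j<0$. Choose a real $N\in[K,\rho]$ such that no $\gamma_j:=\alpha_j/N$ equals any $\alpha_{j'}$. Use $P_\rho$ as coordinates, so that $f=o(|x|^\rho)$. After rescaling and cutting off, $f$ is supported in the unit ball, $|f|\le\varepsilon|x|^N$ and $\|Df\|\le\varepsilon$. The constants $C,c>0$ below do not depend on the small number $\varepsilon$.

For each $j$, split $f_j=f_{j,-}+f_{j,+}$ as in Step 2, using the cones of $A-\gamma_jI$. Both pieces are $C\varepsilon$-Lipschitz. Define
$$\Psi_j(x)=x_j+\int_0^\infty e^{-\lambda_js}f_{j,-}(\varphi^sx)\,ds-\int_{-\infty}^0e^{-\lambda_js}f_{j,+}(\varphi^sx)\,ds.$$
Apply Lemma 2 to the matrix $A-\gamma_jI$ and the curve $e^{-\gamma_js}\varphi^sx$. Wherever an integrand is nonzero, it gives
$$|e^{-\lambda_js}|\,|\varphi^sx|^N\le Ce^{-c|s|}|x|^N.\tag{10}$$
So $|\Psi(x)-x|\le C\varepsilon|x|^N$. By dominated convergence, $\Psi$ is continuous and $\Psi=x+o(|x|^N)$. As in Step 3, $\Psi\circ\varphi^t=e^{tA}\Psi$.

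By invariance of domain, it remains to prove injectivity. Suppose that two distinct points of the unit ball have the same image. Then their orbits $x(t),\tilde x(t)$ have the same image for all $t$.

Put $d=x-\tilde x$ and $w=\max(|x|,|\tilde x|)$. Both norms decrease in time, and $w(t_0)=2$ for some $t_0<0$. For $t\ge t_0$,
$$|d|\le C\varepsilon w^N\le w/2.$$
So both norms lie in $[w/2,w]$, and $S=\sup_{t\ge t_0}|d|/w^N$ is finite. In particular both norms are at least $1$ at $t_0$, so $f$ vanishes on both orbits before $t_0$.

For $t\ge t_0$, subtract the formulas for $\Psi_j(x(t))$ and $\Psi_j(\tilde x(t))$. The difference of the integrands vanishes unless $t+s\ge t_0$ and (10) holds for one of the two points. It is therefore at most $C\varepsilon Se^{-c|s|}w(t)^N$. Integrating gives $S\le C\varepsilon S$. For small $\varepsilon$ this forces $S=0$, a contradiction. ∎
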